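# Sharp Limits to the Predictability of El Niño as a Nonlinear Stochastic System

Claude

*Autonomous unpublished manuscript*

**Abstract:** A two-variable stochastic limit cycle forecasts the El Niño-Southern Oscillation (ENSO) nearly as well as the coupled models of its day, and recent models remain useful for about a year and a half. How much room is left has so far been estimated one model at a time. Here limits are proved for all forecast systems at once. The ENSO indices are assumed to be driven by white noise, but their tendency may be nonlinear, seasonal and dependent on any number of hidden variables. First, no forecast can reduce the mean-square error of a given simple model below the fraction $e^{-K/2}$ of its value, where $K$ measures the tendency that the model misses. Second, no forecast can exceed a correlation skill that solves one scalar differential equation, fixed by the climatology, the noise and the hidden tendency. Third, under stronger conditions the same equation limits hit rates and Brier scores, which extends Borell's noise-stability theorem to processes with memory. All three limits are attained.

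ENSO is an irregular alternation of warm and cold conditions in the Equatorial Pacific. Warm water accumulates along the Equator, raises the eastern sea-surface temperature, and is discharged by the resulting winds [1]. This slow cycle makes forecasts possible, while weather noise steadily erodes them. Panja and Burgers [2] fitted a stochastic limit cycle to two indices of the cycle. They found a six-month correlation skill of 0.69, against 0.63–0.76 for four operational models, and attributed long-term shifts to external sources.

Deep learning [3], an extended recharge oscillator coupled to other ocean basins [4] and reservoir computing [5] have since pushed the useful lead to 16–20 months. On identical data, several leading statistical systems are statistically indistinguishable [6]. Whether this plateau is a true limit is unsettled. Newman and Sardeshmukh [7] estimated a limit by assuming linear dynamics. Zhang *et al.* [5] used error growth in fitted models, and obtained about 18, 22 and 34 months from three different ones. Such estimates do not constrain a future model with other nonlinearities or other predictors. The closest rigorous results concern closed Markov systems. Their correlations decay at least at the Poincaré rate of the stationary distribution [8]. For the Ornstein-Uhlenbeck process, Borell [9] found the largest joint probability of an earlier and a later event (see [10,11] for relatives). The ENSO indices, however, do not form a closed system [4].

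This paper removes both the linearity and the closure assumptions. It determines how far any complex model can outperform a simple one, and how skilful any forecast can be. The advance is in the theory of the limit: no data are analysed, and no better hindcast score is claimed.

## ENSO as a stochastic system with a hidden tendency

Let $X_t\in\mathbb R^d$ collect the ENSO indices at lead $t$. In [2] these are the normalized Niño3 anomaly $T$ and thermocline anomaly $H$. The true evolution up to the target time $\tau$ is taken to be the Itô equation

$$dX_t=\beta_t\,dt+\sqrt{2D(t,X_t)}\,dW_t. \tag{1}$$

Here $W$ is a Brownian motion, and the matrix $D$ is symmetric, positive definite and continuously differentiable. The tendency $\beta$ is any non-anticipating process with $\mathbb E\int_0^\tau(|\beta|+\operatorname{tr}D)\,dt<\infty$. It may involve delays, other basins or external forcing. Write $|e|_D^2=e\cdot De$.

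Let $\mathcal G$ be the information available to the forecaster at time 0, which includes $X_0$. A *forecast* is any $\mathcal G$-measurable quantity of finite variance.

A *simple model* replaces $\beta_t$ in (1) by a function $b(t,X_t)$. The limit cycle of [2], with its noise applied continuously, has this form. The *hidden tendency* is

$$u_t=\mathbb E[\beta_t\mid\mathcal G,X_t]-b(t,X_t). \tag{2}$$

Its size relative to the noise is measured by a continuous rate $\kappa(t)\ge0$ such that

$$\mathbb E[(e\cdot u_t)^2\mid X_t]\le\kappa(t)\,|e|_D^2\quad\text{for all vectors }e. \tag{3}$$

By Jensen's inequality it suffices that (3) holds with $\beta_t-b$ in place of $u_t$, which is a condition on equal-time statistics only. The form (2) can give a much smaller $\kappa$, because it discards whatever the initial information cannot anticipate.

## Predictability skill relative to a simple model

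Let $F_b$ be the simple model's ensemble-mean forecast of a quantity $\psi(X_\tau)$, started from $X_0$. The model need not be correctly specified, and all errors are measured against the true system (1).

**Theorem 1.** *Let $b$ be locally Lipschitz, let the simple model be non-explosive, and let $\mathbb E\int_0^\tau|D^{-1/2}(\beta-b)|^2dt<\infty$. If (3) holds, then for every bounded continuous $\psi$ and every forecast $F$,*

$$\mathbb E\,[\psi(X_\tau)-F]^2\ \ge\ e^{-K/2}\ \mathbb E\,[\psi(X_\tau)-F_b]^2,\qquad K=\int_0^\tau\kappa\,dt. \tag{4}$$

The proof is in Appendix A. By dominated convergence, (4) extends to the indicator of $\{T>c\}$, that is, to the Brier score. Integration over $c$ gives it for the continuous ranked probability score. It also extends to $\psi=T$, if $T_\tau$ and the model's ensemble mean of $|T|$ are square integrable. Applied to a linearly recalibrated forecast, it then shows that the correlation skills $c_F$ and $c_b$ obey

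$$1-c_F^2\ge e^{-K/2}(1-c_b^2). \tag{5}$$

The comparison made empirically in [2] thus has a general form. A complex model, however large, can gain only what $K$ allows.

Earlier estimates for reduced models bound a distance between distributions or the bias of an observable [12,13]. Inequality (4) bounds the ratio to the best possible error, and it contains no Lipschitz constant, Lyapunov exponent or dimension. The quadratic minimization in its proof is borrowed from mean-variance portfolio theory [14], where a similar exponential appears.

## Predictability skill of any forecast

An absolute limit follows by choosing $b(t,x)=\mathbb E[\beta_t\mid X_t=x]$, the Markovian projection of Gyöngy [15]. This choice is made throughout this section, so that $\mathbb E[u_t\mid X_t]=0$. It is assumed that $b$ is locally bounded, and that the climatological density $\mu_t(x)$ of $X_t$ is positive and continuously differentiable in $(t,x)$. Averages over $\mu_t$ are written $\langle\cdot\rangle$.

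The climatology and the noise define a second rate. Let $\lambda(t)>0$ be continuous and satisfy the Poincaré inequality

$$\lambda\,(\langle f^2\rangle-\langle f\rangle^2)\le\langle|\nabla f|_D^2\rangle \tag{6}$$

for all bounded, weakly differentiable $f$. For a standard Gaussian climatology and constant $D$, the best $\lambda$ is the smallest eigenvalue of $D$.

Define $\rho(t)$ by

$$\dot\rho=V(t,\rho):=\max_{\ell\ge\lambda(t)}\Big[-\ell\rho+\sqrt{\kappa(t)\,\ell\,(1-\rho^2)}\Big],\qquad\rho(0)=1. \tag{7}$$

The maximizer is $\ell=\max\{\lambda,\ \kappa(1-\rho^2)/(4\rho^2)\}$. On $0<\rho\le1$ the function $V$ is continuous and non-increasing in $\rho$, with $V\ge-\lambda\rho$ and $V(t,1)=-\lambda$. Hence (7) has a unique solution, and $0<\rho<1$ for $t>0$.

**Theorem 2.** *Under (3) and (6), the correlation between any forecast and any square-integrable function of $X_\tau$ is at most $\rho(\tau)$.*

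The proof is in Appendix B. For $\kappa=0$ the limit is $\exp(-\int_0^\tau\lambda\,dt)$, the closed-system result of [8]. The probability current, which carries the oscillation, cancels exactly in the proof. For given noise and $\kappa$, a limit cycle therefore affects the limit only through the climatology it produces.

Suppose now that $\lambda$ is constant and $\kappa$ is non-increasing. Since $V\ge0$ for $\rho\le\sqrt{\kappa/(\kappa+\lambda)}$, the solution never falls below this non-increasing level, and so the maximizer is $\ell=\lambda$. Three consequences follow.

(i) *Constant hidden tendency.* With $\alpha=\sqrt{\kappa/\lambda}$, equation (7) integrates to

$$(\lambda+\kappa)\,\tau=-\alpha\arccos\rho-\ln\!\big(\rho-\alpha\sqrt{1-\rho^2}\big). \tag{8}$$

The limit decreases to $\rho_\infty=\sqrt{\kappa/(\kappa+\lambda)}$. It reaches the customary threshold $1/2$ if and only if $\kappa<\lambda/3$.

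(ii) *Fading hidden tendency.* If $\kappa=\kappa_0e^{-2\gamma t}$ with $\gamma>\lambda$, then $\dot\rho\le-\lambda\rho+\sqrt{\lambda\kappa}$ gives

$$\rho(\tau)\le\Big(1+\frac{\sqrt{\lambda\kappa_0}}{\gamma-\lambda}\Big)e^{-\lambda\tau}. \tag{9}$$

Such predictors postpone the closed-system limit by a bounded number of months, however nonlinearly they are used.

(iii) *Long-term shifts.* Suppose $T_\tau$ is the sum of a background shift known at time 0 and an uncorrelated remainder. Using the shift as a forecast shows that it carries at most the fraction $\rho(\tau)^2$ of the variance. At constant rates, a permanent shift carrying the fraction $s$ requires $\kappa\ge\lambda s/(1-s)$. This quantifies the need for external sources argued in [2].

Correlation says little about rare events, so a limit for warnings is also needed. Let $\Phi$ be the standard normal distribution function and $I=\Phi'\circ\Phi^{-1}$. Let

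$$\Gamma_\rho(p,a)=\mathbb P\big(N_1\le\Phi^{-1}(p),\ N_2\le\Phi^{-1}(a)\big)$$

for standard normal $N_1,N_2$ with correlation $\rho$. Replace (6) by the Gaussian isoperimetric inequality in a weak version of Bobkov's form [16],

$$I(\langle f\rangle)\le\langle I(f)\rangle+\lambda^{-1/2}\langle|\nabla f|_D\rangle\qquad(0\le f\le1), \tag{10}$$

and replace (3) by

$$\mathbb E[\mathbf 1_B\,e\cdot u_t\mid X_t]\le\sqrt\kappa\,|e|_D\,I\big(\mathbb P(B\mid X_t)\big)\quad\text{for all }e\text{ and }B\in\mathcal G. \tag{11}$$

For constant scalar $D$, (10) holds with $\lambda=D$ for the standard Gaussian [16]. By the chain rule it holds with $\lambda=D/C^2$ for any $C$-Lipschitz image of that Gaussian, which may be skewed. Condition (11) is automatic in a closed system. It also follows from (3) when $u_t$ is Gaussian given $X_t$, because the integral of a standard normal variable over an event of probability $q$ is at most $I(q)$.

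**Theorem 3.** *Assume (10) and (11), and let $\rho$ solve (7). For every warning $B\in\mathcal G$ of probability $p$, and every event $\{X_\tau\in A\}$ of probability $a$,*

$$\mathbb P(B,\ X_\tau\in A)\le\Gamma_{\rho(\tau)}(p,a). \tag{12}$$

*Moreover, every probability forecast of the event has Brier score at least $a-\Gamma_{\rho(\tau)^2}(a,a)$.*

The proof is in Appendix C. Varying $p$ bounds the entire curve of hit rate against false-alarm rate. For a median event the Brier skill score is at most $(2/\pi)\arcsin\rho^2$, whereas Theorem 2 gives only $\rho^2$. If warnings are issued as often as the event occurs, the hit rate is at most $\Gamma_\rho(a,a)/a$, which tends to zero as $a\to0$.

Borell's theorem [9] is the case of the Ornstein-Uhlenbeck process. Theorem 3 requires neither linearity, reversibility, stationarity nor the Markov property.

## Sharpness of the limits

**Theorem 4.**

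*(a) For every $K>0$ there is a system and a forecast giving equality in (4).*

*(b) For all continuous $\lambda>0$ and $\kappa\ge0$, and every frequency $\omega$, there is a two-variable oscillator of that frequency which satisfies the hypotheses of Theorems 2 and 3. It attains their bounds at every lead and for all $p$ and $a$.*

*(c) For constant rates, a stationary system attains $\rho_\infty$.*

The constructions are in Appendix D. Thus $\rho(\tau)$ is exactly the highest skill compatible with given $\lambda$ and $\kappa$. When $\kappa>0$ the oscillator in (b) has a fixed climatology but remembers its starting state. A lower limit at finite lead for stationary two-variable systems is therefore not excluded.

## Comparison with operational models

Published numbers illustrate the sizes involved. They are taken at face value here, ignoring sampling error and monthly averaging.

In [2] the limit cycle has skills 0.90, 0.79 and 0.69 at leads of 2, 4 and 6 months. The European System-2 model has 0.94, 0.87 and 0.76. By (5), these require $K\ge0.98$, $0.87$ and $0.43$ respectively. The record thus demands a sizeable hidden tendency in the first two months, and (5) demands none afterwards.

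The monthly noise in [2] has half-widths at half-maximum of 0.34 and 0.29. These correspond to $D\approx\operatorname{diag}(0.042,\,0.030)$ per month. A standard Gaussian climatology would then give $\lambda\approx0.030$ per month, and Table I follows.

| Hidden tendency $\kappa$ (per month) | Longest lead with skill at least 1/2 |
|---|---|
| $0$ | 23 months |
| $\lambda/100$ | 26 months |
| $\lambda/10$ | 35 months |
| $\lambda/4$ | 58 months |
| $\lambda/3$ or more | unlimited |
| $2e^{-2t}$ ($t$ in months) | at most 31 months |

Table I: Limits for $\lambda=0.030$ per month, from (8) and (9). The last row has $K=0.98$ at two months.

These entries are illustrations, because $\lambda$ and $\kappa$ have not been measured for the real Pacific. An upper bound on $\kappa$ needs the additional predictors or a physical model. It cannot come from the record of $X$ alone, as the first example in Appendix D shows.

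## Conclusion

For indices governed by (1), this study determines (i) the largest gain of any forecast over a given simple model, (ii) the highest correlation skill at every lead, and (iii) the best hit rates and Brier scores. None of the three limits can be improved under its hypotheses. To bound the predictability of ENSO it now suffices to bound two rates: $\lambda$ from below and $\kappa$ from above. Estimating them from observations remains to be done.

## Appendix A

### Proof of Theorem 1:

Let $g(s,x)$ be the simple model's mean of $\psi(X_\tau)$ when started from $x$ at time $s$. By standard parabolic theory, $g$ is bounded and continuous, is $C^{1,2}$ for $s<\tau$, and solves $\partial_sg+b\cdot\nabla g+D:\nabla^2g=0$. Along the true trajectory, $Z_s=g(s,X_s)-g(0,X_0)$ is bounded and satisfies

$$dZ=\nabla g\cdot(\beta-b)\,ds+\nabla g\cdot\sqrt{2D}\,dW,\qquad Z_\tau=\psi(X_\tau)-F_b .$$

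Apply Itô's formula to $Z^2$ up to a localizing stopping time, and let $J$ be the mean of $\int|\nabla g|_D^2\,ds$ up to that time. Then

$$2J\le\|Z\|_\infty^2+2\|Z\|_\infty J^{1/2}\Big(\mathbb E\int_0^\tau|D^{-1/2}(\beta-b)|^2ds\Big)^{1/2}.$$

So $J$ is bounded, and $\sigma(s)^2=\mathbb E|\nabla g(s,X_s)|_D^2$ is integrable on $[0,\tau]$. The stochastic integrals below therefore have mean zero.

Put $Y=\mathbb E[Z_\tau\mid\mathcal G]$. The smallest error of any forecast is $\mathbb EZ_\tau^2-\mathbb EY^2$, so one may assume $\mathbb EY^2>0$. For $\varepsilon>0$ define

$$Q(s)=\min_\theta\big\{\mathbb E(Y-\theta Z_s)^2+\varepsilon\theta^2\big\}=\mathbb EY^2-\frac{(\mathbb EYZ_s)^2}{\mathbb EZ_s^2+\varepsilon}.$$

The quantities $Y$, $Z_s$ and $\nabla g(s,X_s)$ are determined by $(\mathcal G,X_s)$. In averages of their products, $\beta-b$ may therefore be replaced by $u$:

$$\frac d{ds}\mathbb EYZ=\mathbb E[Y\nabla g\cdot u],\qquad\frac d{ds}\mathbb EZ^2=2\mathbb E[Z\nabla g\cdot u]+2\sigma^2 .$$

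By (3), $\mathbb E(\nabla g\cdot u)^2\le\kappa\sigma^2$. With $\theta$ at its minimizing value, the Cauchy-Schwarz inequality gives, for almost every $s$,

$$\dot Q=-2\theta\,\mathbb E[(Y-\theta Z)\nabla g\cdot u]+2\theta^2\sigma^2\ge-2|\theta|\sigma\sqrt{\kappa Q}+2\theta^2\sigma^2\ge-\frac\kappa2Q .$$

Hence $Q(\tau)\ge e^{-K/2}\mathbb EY^2$. Since $\mathbb EYZ_\tau=\mathbb EY^2$, letting $\varepsilon\to0$ yields $1-\mathbb EY^2/\mathbb EZ_\tau^2\ge e^{-K/2}$. This is (4). ∎

## Appendix B

### A balance law and the proof of Theorem 2:

For a bounded forecast $Y$, define

$$f_t(x)=\mathbb E[Y\mid X_t=x],\qquad w_t(x)=\mathbb E[Yu_t\mid X_t=x].$$

Under (3), or under (11) when $Y=\mathbf 1_B$, there is a constant $C_0$ with $|w\cdot e|\le C_0|e|_D$ for all $e$.

**Lemma.** *For every smooth $\Psi$, the average $\langle\Psi(f_t)\rangle$ is absolutely continuous in $t$, and*

$$\frac d{dt}\langle\Psi(f)\rangle=\big\langle\Psi''(f)\,\big(-|\nabla f|_D^2+w\cdot\nabla f\big)\big\rangle. \tag{13}$$

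*Proof.* Apply Itô's formula to $Y\zeta(X_t)$ for test functions $\zeta$. It shows that $\nu=\mu f$ is weakly continuous in $t$ and, as a distribution, solves

$$\partial_t\nu=\partial_i\partial_j(D_{ij}\nu)-\nabla\cdot(b\nu+\mu w).$$

Mollification in $x$ at scale $\delta$ gives $\partial_t\nu^\delta=\nabla\cdot(D\nabla\nu^\delta+r^\delta)$. The remainder $r^\delta$ is locally bounded uniformly in $\delta$, because $D$ is locally Lipschitz and $\nu,b,w$ are locally bounded. Testing with $\zeta^2\nu^\delta$ bounds $\zeta\nabla\nu^\delta$ in $L^2(dt\,dx)$, uniformly in $\delta$. Consequently $f\in L^2_tH^1_{\rm loc}$ and $\partial_tf\in L^2_tH^{-1}_{\rm loc}$. Thus $f$ is continuous in time in $L^2_{\rm loc}$, and the chain rule applies.

The case $Y=1$ gives $\partial_t\mu+\nabla\cdot j=0$ for the probability current $j=b\mu-\nabla\cdot(D\mu)$. Hence

$$\mu\,\partial_tf+j\cdot\nabla f=\nabla\cdot\big[\mu(D\nabla f-w)\big].$$

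Test this with $\chi\Psi'(f)$, where $\chi$ is a smooth cutoff. Writing $\mathcal L=b\cdot\nabla+D:\nabla^2$ and integrating by parts,

$$\frac d{dt}\langle\chi\Psi(f)\rangle=\big\langle\chi\Psi''(f)(-|\nabla f|_D^2+w\cdot\nabla f)\big\rangle+\big\langle\Psi(f)\mathcal L\chi+\Psi'(f)\,w\cdot\nabla\chi\big\rangle .$$

Take $\chi(x)=\chi_1(x/R)$, with $0\le\chi_1\le1$ and $\chi_1=1$ near the origin, and let $R\to\infty$. The last average tends to zero in $L^1(dt)$, because $|b|$, $|w|$ and $\operatorname{tr}D$ are integrable. The choice $\Psi(f)=f^2/2$, together with $|w\cdot\nabla f|\le C_0|\nabla f|_D$, shows that $\int_0^\tau\langle|\nabla f|_D^2\rangle\,dt<\infty$. Dominated convergence then gives (13). ∎

For Theorem 2 it suffices, by truncation, to treat a bounded $Y$ of mean 0 and variance 1. Put $r^2=\langle f^2\rangle$ and $G=\langle|\nabla f|_D^2\rangle$. Since $\mathbb E[u_t\mid X_t]=0$, condition (3) gives

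$$\langle w\cdot\nabla f\rangle=\mathbb E\big[(Y-f(X_t))\,u_t\cdot\nabla f(X_t)\big]\le\sqrt{(1-r^2)\,\kappa G}.$$

By the Lemma, $r\dot r\le-G+\sqrt{(1-r^2)\kappa G}$. Where $r>0$, inequality (6) gives $G=\ell r^2$ with $\ell\ge\lambda$, and so $\dot r\le V(t,r)$.

Because $V$ is non-increasing in its second argument, $r-\rho$ cannot increase on an interval where it is positive. As $r(0)\le1$, it follows that $r\le\rho$. Finally, for $\psi(X_\tau)$ of mean 0 and variance 1,

$$\mathbb E[Y\psi(X_\tau)]=\langle f_\tau\psi\rangle\le r(\tau)\le\rho(\tau).\qquad∎$$

## Appendix C

### Proof of Theorem 3:

The argument compares level sets with those of a one-dimensional problem, in the spirit of Talenti's symmetrization [17]. Assume $0<p,a<1$, the other cases being trivial. Put

$$q_t(x)=\mathbb P(B\mid X_t=x),\qquad C(t,c)=\langle(q_t-c)_+\rangle,\quad0\le c\le1.$$

*The comparison function.* For a standard normal $N$ and $\rho=\rho(t)$, let

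$$q^*(N)=\Phi\Big(\frac{\Phi^{-1}(p)+\rho N}{\sqrt{1-\rho^2}}\Big),\qquad U(t,c)=\mathbb E(q^*-c)_+=\max_{0\le s\le1}\,[\Gamma_\rho(p,s)-cs].$$

The last expression is continuous on $[0,\tau]\times[0,1]$, and $U(0,c)=p(1-c)$.

For $t>0$ and $0<c<1$, the maximizer is $s=\mathbb P(q^*>c)$. Put $m=\rho/\sqrt{1-\rho^2}$. At the point where $q^*=c$, its slope is $mI(c)$. Also, $\partial_\rho\Gamma_\rho(p,s)$ is the bivariate normal density, which here equals $I(s)I(c)/\sqrt{1-\rho^2}$. Using (7),

$$U_c=-s,\qquad U_{cc}=\frac{I(s)}{mI(c)},\qquad U_t=I(s)I(c)\max_{\ell\ge\lambda}\big[-\ell m+\sqrt{\kappa\ell}\,\big]. \tag{14}$$

*A differential inequality.* Let $\Psi_\varepsilon(x)=\mathbb E(x+\varepsilon N)_+$ and $C^\varepsilon=\langle\Psi_\varepsilon(q-c)\rangle$, so that $0\le C^\varepsilon-C\le\varepsilon$. With $\eta=\Psi_\varepsilon''(q-c)=\varepsilon^{-1}\Phi'((q-c)/\varepsilon)$, define

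$$M=\langle\eta\rangle=C^\varepsilon_{cc}>0,\qquad G=\langle\eta|\nabla q|_D^2\rangle,\qquad S=\langle\eta I(q)^2\rangle .$$

The Lemma, (11) and the Cauchy-Schwarz inequality give $C^\varepsilon_t\le-G+\sqrt{\kappa SG}$.

Next apply (10) to $f=\Phi((q-c)/\varepsilon)$. This function has $\langle f\rangle=-C^\varepsilon_c$, $I(f)=\varepsilon\eta$ and $\langle|\nabla f|_D\rangle\le\sqrt{MG}$. Therefore

$$G\ge G_0:=\frac{\lambda\,\big[I(-C^\varepsilon_c)-\varepsilon M\big]_+^2}{M}.$$

For each $c$ and almost every $t$, it follows that

$$C^\varepsilon_t\le R^\varepsilon:=\max_{y\ge G_0}\big[-y+\sqrt{\kappa Sy}\,\big]. \tag{15}$$

By the Lemma and uniform approximation, averages of continuous functions of $q_t$ are continuous in $t$. So $R^\varepsilon$ is continuous in $t$.

*Comparison.* Suppose that $C>U$ somewhere, and choose $\delta>0$ so that $C-U-\delta t$ has a positive supremum. Let $(t_\varepsilon,c_\varepsilon)$ maximize $C^\varepsilon-U-\delta t$.

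Since $C\le p(1-c)=U(0,c)$ and $U\ge(p-c)_+$,

$$C-U\le\min\{c,\ 1-c,\ U(0,c)-U(t,c)\}.$$

Hence, as $\varepsilon\to0$, the maximizers stay in a compact subset of $(0,\tau]\times(0,1)$. At each maximizer,

$$C^\varepsilon_c=U_c=-s,\qquad M\le U_{cc},\qquad R^\varepsilon\ge U_t+\delta. \tag{16}$$

The last inequality follows by integrating (15) over a short interval ending at $t_\varepsilon$.

Where $|q-c|>\sqrt\varepsilon$, the weight $\eta$ tends to zero uniformly. Elsewhere $I(q)^2=I(c)^2+o(1)$. With (14) and (16), this gives

$$S\le I(c)^2U_{cc}+o(1)=\frac{I(s)I(c)}m+o(1),$$

$$G_0\ge\frac{\lambda I(s)^2}{U_{cc}}-o(1)=\lambda m\,I(s)I(c)-o(1).$$

The maximum in (15) is continuous, non-decreasing in $S$ and non-increasing in $G_0$. Substituting $y=\ell m\,I(s)I(c)$ and using (14) therefore gives $R^\varepsilon\le U_t+o(1)$. This contradicts (16), so $C\le U$.

*The two bounds.* At time $\tau$ choose $c$ so that $s=a$. Then

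$$\mathbb P(B,\ X_\tau\in A)=\langle q\mathbf 1_A\rangle\le C(\tau,c)+ca\le U(\tau,c)+ca=\Gamma_\rho(p,a),$$

which is (12).

The best probability forecast is $P=\mathbb P(X_\tau\in A\mid\mathcal G)$, with Brier score $a-\mathbb EP^2$. Applying (12) to $B=\{P>c\}$ gives

$$\mathbb E(P-c)_+\le\max_p\,[\Gamma_\rho(p,a)-cp].$$

By the symmetry of $\Gamma_\rho$, the right side is $\mathbb E(q^*-c)_+$ with $p$ replaced by $a$ in $q^*$. Integration over $c$ yields $\mathbb EP^2\le\mathbb E(q^*)^2=\Gamma_{\rho^2}(a,a)$. ∎

## Appendix D

### Proof of Theorem 4:

(a) Let $X$ be a scalar Brownian motion with $X_0=0$ and variance $2t$. Fix $L>\tau$ and let $\mathcal G$ be generated by $\xi=X_L$. When $\xi$ is included in the initial state, $X$ obeys the Brownian-bridge equation

$$dX_t=\frac{\xi-X_t}{L-t}\,dt+\sqrt2\,dW_t .$$

Take $b=0$ and $\psi(x)=x$. Then $u_t=(\xi-X_t)/(L-t)$ is independent of $X_t$ and has variance $\kappa=2/(L-t)$. Thus $e^{-K/2}=1-\tau/L$, which takes every value in $(0,1)$ as $L$ varies.

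The simple model has error $2\tau$. The forecast $\tau\xi/L$ has error $2\tau(1-\tau/L)$, so (4) is an equality. The law of $X$ does not depend on $L$, so the record of $X$ cannot reveal $K$.

(b) Let $\ell(t)$ be the maximizer in (7), and put $v=1-\rho^2$. For a standard normal $X_0$, solve

$$dX_t=(-\ell X_t+u_t)\,dt+\sqrt{2\ell}\,dW_t,\qquad u_t=\sqrt{\kappa\ell/v}\;(X_0-\rho X_t).$$

The coefficients are integrable, since $v\sim2\lambda(0)t$ near $t=0$. Here $D=\ell(t)$ may be merely continuous in time, which is all that Appendices B and C use.

By (7), $X_t=\rho X_0+e_t$, where $e_t$ is centred Gaussian, is independent of $X_0$, and solves

$$de_t=-\big(\ell+\rho\sqrt{\kappa\ell/v}\big)e_t\,dt+\sqrt{2\ell}\,dW_t,\qquad e_0=0 .$$

Equation (7) also gives $\dot v=2\ell-2(\ell+\rho\sqrt{\kappa\ell/v})\,v$, which is the equation for the variance of $e_t$. Hence $e_t$ has variance $v$, and $X_t$ is standard normal with correlation $\rho(t)$ to $X_0$.

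It follows that $u_t$ is Gaussian, independent of $X_t$, and of variance $\kappa\ell$. So $b=-\ell x$, and (3) and (11) hold. Conditions (6) and (10) hold because $\ell\ge\lambda$.

Now take two independent copies and rotate the pair through the angle $\omega t$. This adds a rotation of frequency $\omega$ to $b$ and preserves all four conditions. The first component of the rotated initial state is a forecast of $T_\tau$. The two are jointly Gaussian with correlation $\rho(\tau)$. This gives equality in Theorem 2 and, for threshold warnings and events, in Theorem 3.

(c) Let $X_t=\xi+e_t$. Here $\xi$ is a centred Gaussian constant of variance $\kappa/(\kappa+\lambda)$, known at time 0. The process $e_t$ is the independent stationary solution of

$$de_t=-(\lambda+\kappa)e_t\,dt+\sqrt{2\lambda}\,dW_t .$$

Then $X_t$ is standard normal and $\beta_t=-\lambda X_t+u_t$, with $u_t=\lambda\xi-\kappa e_t$. This $u_t$ is independent of $X_t$ and has variance $\kappa\lambda$. The forecast $\xi$ has correlation $\rho_\infty$ with $X_\tau$ at every lead. ∎
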